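\documentclass[journal]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array,cite}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dinf}{D_\infty}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Pointwise Maximal Cost from a Single Coin Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pointwise maximal cost (PMC) measures how much one outcome of a privacy mechanism reduces the expected cost of an adversary. Saeidian, Grosse, Sadeghi, Skoglund, and Oechtering proved that it equals the R\'enyi divergence of order infinity of the prior from the posterior, so that a PMC guarantee amounts to a lower bound on the information density. They gave one proof for guessing randomized functions of a finite secret, and another for general costs and alphabets. We obtain both results from one cycle of three elementary inequalities. The key fact is that the indicator of an event, multiplied by a fair coin, has the same optimal guess under every belief about the secret. The proof needs no large auxiliary alphabets, no partitions, and no separate case for infinite leakage. It also extends the randomized function characterization to general alphabets, and shows that binary functions always suffice.
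\end{abstract}

\begin{IEEEkeywords}
Privacy, pointwise maximal cost, information density, R\'enyi divergence, randomized function.
\end{IEEEkeywords}

\section{Introduction}
A privacy guarantee is easiest to interpret when it says what an adversary cannot do. Operational privacy measures are built for this purpose. They compare an adversary who knows only the prior distribution of a secret $X$ with one who has also seen an outcome $Y=y$, and maximize the advantage over a class of attacks. To be useful, such a definition needs a theorem that evaluates the maximum.

Saeidian \emph{et al.}~\cite{source} carried out this program for adversaries who minimize a non-negative cost. The resulting measure is the \emph{pointwise maximal cost} (PMC), written $\Lambda(X\to y)$. Their main theorem is the characterization
\begin{equation}
\label{eq:main}
\begin{split}
\Lambda(X\to y)&=\dinf(P_X\Vert P_{X\mid Y=y})\\
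&=\esssup_{P_X}\big(-i(X;y)\big),
\end{split}
\end{equation}
where $i$ is the information density. It comes in two forms. In the \emph{randomized function model}~\cite[Thm.~2]{source}, $X$ is finite and the cost is the probability of a wrong guess. In the \emph{cost function model}~\cite[Thm.~4]{source}, $X$ lives on a standard Borel space and the cost is arbitrary. A companion result matches the two models attack by attack when $X$ is finite~\cite[Thm.~3]{source}.

\subsection{Motivations}
The main work in proving~\eqref{eq:main} is to construct attacks that approach the divergence. The obstacle is that the best guess may change when $y$ is revealed, so the prior and posterior costs solve two different optimization problems. The proofs in~\cite{source} control these problems by giving the adversary many possible guesses. For randomized functions, one symbol is split into sufficiently many pieces. For general costs, the guesses index a countable partition defined by a Radon--Nikodym derivative, and the mesh of the partition tends to zero. The next example shows how to remove the obstacle.

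\begin{example}
\label{ex:coin}
Let $X$ be a database. An auditor tosses a hidden fair coin, and inspects Alice's record if the record is in $X$ and the coin shows heads. An adversary must guess whether the inspection took place. Whatever she believes about $X$, an inspection has probability at most $1/2$, so ``no'' is an optimal answer. Her error probability is therefore half the probability that Alice is in the database. When we divide her prior error by her posterior error, the halves cancel and leave the prior-to-posterior ratio of this event.
\end{example}

The divergence in~\eqref{eq:main} is the logarithm of the supremum of such ratios over all events. Thus, the example already contains the whole lower bound.

\subsection{Contributions and Summary of the Main Results}
In Section~\ref{sec:main}, we prove both forms of~\eqref{eq:main} at once (Theorem~\ref{thm:main}). The coin shows that randomized functions leak at least the divergence. Guessing a randomized function is a special cost. Finally, by monotonicity of the integral, no cost leaks more than the divergence. The argument uses only basic properties of integrals, and no result from the leakage literature. It also gives slightly more than~\cite{source}: the randomized function form holds on general alphabets, and binary functions suffice.

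The same coin proves the attack-by-attack equivalence of the models (Theorem~\ref{thm:equiv}). Table~\ref{tab:compare} compares the old and new proofs. For completeness, Section~\ref{sec:connections} condenses the comparisons in~\cite{source} between PMC, pointwise maximal leakage (PML), and local differential privacy (LDP).

\begin{table*}[t]
\caption{Ingredients of the proofs.}
\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.21\linewidth}>{\raggedright\arraybackslash}p{0.44\linewidth}>{\raggedright\arraybackslash}p{0.26\linewidth}}
\toprule
\textbf{Task} & \textbf{In \cite{source}} & \textbf{Here}\\
\midrule
Lower bound, randomized functions & Split a maximizing symbol into $k$ pieces, with $k$ large enough for both the prior and the posterior & One event and one fair coin\\
Lower bound, general costs & Partition the alphabet by the likelihood ratio, build a normalized cost, approximate the ratio by a step function, let the mesh vanish & Already implied by the first row\\
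Upper bound & One computation for each model, and a lemma on deterministic guesses & One use of monotonicity\\
Infinite leakage & A separate case in Thms.~3 and~4 & No separate construction\\
Equivalence of the models & Mix two $(k+1)$-ary variables built from the optimal prior and posterior guesses, with $k$ large & Vary one parameter of a binary variable\\
\bottomrule
\end{tabular}
\end{table*}

\subsection{Other Related Works}
The closest precedent for our construction is in~\cite{source} itself. The binary variable of Example~\ref{ex:coin} appears at the end of Appendix~A there, and an indicator cost appears at the end of Appendix~B. Both are applied only to events of posterior probability zero, to settle the case of infinite leakage. Our observation is that the binary variable gives the exact ratio for \emph{every} event, which makes the principal constructions unnecessary. We also take from~\cite[App.~A]{source} the conversion of a randomized function into a cost, and the idea of matching leakages by continuity. The finite-alphabet results first appeared in~\cite{grosse}, with the same splitting constructions.

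The two threat models descend from the gain functions of Alvim \emph{et al.}~\cite{alvim} and the randomized functions of Issa \emph{et al.}~\cite{issa}, through PML~\cite{pml,pmlgeneral}. For finite alphabets, the cost form of~\eqref{eq:main} is implicit in the proof of~\cite[Thm.~16]{issa}, as noted in~\cite[Rem.~2]{guesswork}. Kurri, Managoli, and Prabhakaran~\cite{guesswork} reach the same divergence through guesswork, using the symbol-splitting (\emph{shattering}) channel of~\cite{issa}.

The principle behind our upper bound, that a multiplicative bound on probabilities passes to expectations, is standard in differential privacy~\cite[Sec.~2.3]{dworkroth}. Relatedly, Kurri, Kosut, and Sankar~\cite[Prop.~1]{variational} express $\dinf$ on a finite alphabet through the largest ratio of expectations of a non-negative function, attained by an indicator.

\section{Preliminaries}
\subsection{Notation and Assumptions}
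The secret $X$ and the released variable $Y$ take values in standard Borel spaces $\cX$ and $\cY$. All sets and functions are measurable, and $\ind_\cA$ is the indicator of $\cA$. We fix a version of the posterior kernel and an outcome $y$, and abbreviate
\[
P\coloneqq P_X,\qquad Q\coloneqq P_{X\mid Y=y}.
\]
As in~\cite{source}, logarithms are natural and $0/0=1$. We also set $a/0=\infty$ for $a>0$, and $a/\infty=0$ for $a<\infty$.

The information density is $i\coloneqq\log\frac{dP_{XY}}{d(P_X\times P_Y)}$. Whenever it is mentioned, we assume $P_{XY}\ll P_X\times P_Y$, as~\cite{source} does throughout, and choose versions so that
\begin{equation}
\label{eq:density}
Q(dx)=e^{i(x;y)}P(dx).
\end{equation}

\begin{definition}[R\'enyi divergence of order $\infty$~\cite{vanerven}]
We write
\[
\dinf(P\Vert Q)\coloneqq\log\,\sup_{\cA\subseteq\cX}\frac{P(\cA)}{Q(\cA)}.
\]
\end{definition}
The choice $\cA=\cX$ shows that $\dinf(P\Vert Q)\geq0$. Moreover, $\dinf(P\Vert Q)\leq\varepsilon$ says exactly that $P(\cA)\leq e^\varepsilon Q(\cA)$ for all $\cA$, which we write as $P\leq e^\varepsilon Q$.

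\subsection{Pointwise Maximal Cost}
An adversary with no observation draws her guess from some distribution $\rho$, independently of $X\sim P$. An adversary who sees $Y$ draws it from a kernel. Given $Y=y$, her guess is independent of $X\sim Q$, and its distribution is again arbitrary, since constant kernels are allowed. The two adversaries therefore solve the same problem under different \emph{beliefs} $\pi\in\{P,Q\}$. We state the definitions of~\cite[Sec.~III]{source} in these terms.

\begin{definition}[Randomized function model]
A randomized function $U$ of $X$ is given by a kernel $P_{U\mid X}$ into a finite set $\cU$, with $U-X-Y$ a Markov chain. Under the belief $\pi$, the least probability of guessing $U$ wrongly is
\[
E_U(\pi)\coloneqq1-\max_{u\in\cU}\int P_{U\mid X=x}(u)\,\pi(dx).
\]
The leakage of $U$ is $\Lambda_U\coloneqq\log\big(E_U(P)/E_U(Q)\big)$.
\end{definition}

\begin{definition}[Cost function model]
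Let $\cW$ be a non-empty measurable space of guesses, and let $c:\cX\times\cW\to[0,\infty]$. Under the belief $\pi$, the least expected cost is
\[
R_c(\pi)\coloneqq\inf_\rho\int_\cX\Big(\int_\cW c(x,w)\,\rho(dw)\Big)\pi(dx),
\]
where $\rho$ ranges over the distributions on $\cW$. We call $c$ \emph{admissible} if $R_c(P)<\infty$. Its leakage is then $\Lambda_c\coloneqq\log\big(R_c(P)/R_c(Q)\big)$.
\end{definition}

In~\cite{source}, PMC is defined as $\sup_U\Lambda_U$ for finite $\cX$, and as $\sup_c\Lambda_c$ in general. The latter supremum is over all $\cW$ and all admissible $c$.

\section{Characterizing the Leakage to Risk-averse Adversaries}
\label{sec:main}
We first evaluate the largest leakage in the two models, and then compare individual attacks.

\subsection{Both Models on General Alphabets}
\begin{theorem}
\label{thm:main}
For every outcome $y$,
\begin{equation}
\label{eq:theorem}
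\sup_U\Lambda_U=\sup_c\Lambda_c=\dinf(P\Vert Q),
\end{equation}
and the first supremum may be restricted to binary $U$. For every real $\varepsilon$, the common value $\Lambda(X\to y)$ satisfies
\begin{equation}
\label{eq:threshold}
\Lambda(X\to y)\leq\varepsilon\iff i(X;y)\geq-\varepsilon\quad P\text{-a.s.}
\end{equation}
\end{theorem}

\begin{IEEEproof}
We show that
\[
\dinf(P\Vert Q)\overset{\text{(a)}}{\leq}\sup_U\Lambda_U\overset{\text{(b)}}{\leq}\sup_c\Lambda_c\overset{\text{(c)}}{\leq}\dinf(P\Vert Q).
\]

(a) Given $h:\cX\to[0,1]$, define $U_h\in\{0,1\}$ by $P_{U_h\mid X=x}(1)=h(x)/2$. Under any belief $\pi$, the value $1$ has probability at most $1/2$. Hence $0$ is an optimal guess, and
\begin{equation}
\label{eq:coin}
E_{U_h}(\pi)=\frac12\int h\,d\pi.
\end{equation}
For $h=\ind_\cA$, this gives $\Lambda_{U_h}=\log\big(P(\cA)/Q(\cA)\big)$. Now take the supremum over $\cA$.

(b) Given $U$, let $\cW=\cU$ and $c(x,u)=1-P_{U\mid X=x}(u)$. The expected cost of a guess is its probability of being wrong. Thus $R_c=E_U\leq1$ and $\Lambda_c=\Lambda_U$.

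(c) We may assume that $K\coloneqq\exp\dinf(P\Vert Q)$ is finite. Then $P\leq KQ$, so $\int f\,dP\leq K\int f\,dQ$ for every $f\geq0$. Apply this to $f(x)=\int c(x,w)\,\rho(dw)$ and take the infimum over $\rho$ to get
\[
R_c(P)\leq K\,R_c(Q).
\]
Hence $\Lambda_c\leq\log K$ for admissible $c$. This includes the case $0/0$, because $K\geq1$.

We have proved~\eqref{eq:theorem}, using only binary variables in (a). Finally, by~\eqref{eq:density}, $P\leq e^\varepsilon Q$ says that
\[
\int_\cA\big(e^{i(x;y)}-e^{-\varepsilon}\big)P(dx)\geq0\quad\text{for all }\cA.
\]
This holds if and only if the integrand is non-negative $P$-a.s.; for necessity, let $\cA$ be the set where it is negative. This is~\eqref{eq:threshold}.
\end{IEEEproof}

\begin{remark}[Finite alphabets]
Let $\cX$ be finite and let $P$ have full support. Then~\eqref{eq:threshold} gives $\Lambda(X\to y)=\log\max_xP(x)/Q(x)$. If $x^*$ is a maximizer, the variable $U_h$ with $h=\ind_{\{x^*\}}$ attains this value. So does its associated cost, which takes values in $\{0,\frac12,1\}$.
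\end{remark}

\begin{remark}[Generality]
\label{rem:general}
The proof of~\eqref{eq:theorem} applies to any two probability measures $P$ and $Q$ on any measurable space. The standard Borel assumption serves only to supply a posterior.
\end{remark}

\subsection{Equivalence of the Two Models}
On a finite alphabet, the two models produce the same set of leakage values. The next result is~\cite[Thm.~3]{source}, with the addition that $U$ can be binary. Its proof is in Appendix~\ref{app:equiv}.

\begin{theorem}
\label{thm:equiv}
Let $\cX$ be finite and fix $y$. Each randomized function $U$ satisfies $\Lambda_U=\Lambda_c$ for some cost $c:\cX\times\cU\to[0,1]$. Each cost $c:\cX\times\cW\to[0,\infty)$ satisfies $\Lambda_c=\Lambda_U$ for some binary randomized function $U$.
\end{theorem}

\section{Connections to PML and LDP}
\label{sec:connections}
Theorem~\ref{thm:main} turns comparisons between privacy measures into statements about the density $e^{i(\cdot\,;y)}$. Here we recover~\cite[Thms.~6 and~7]{source}, treating the two directions of each together. The ideas in this section are not new. Part (i) below is the normalization argument of~\cite{source,grosse}, and part (ii) follows the view of LDP as a ratio of extreme densities in~\cite{lift}.

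Write $\ell(X\to y)\coloneqq\esssup_Pi(X;y)$, which is the closed form of PML~\cite{pml,pmlgeneral}. A mechanism is $\varepsilon$-LDP if $P_{Y\mid X=x}\leq e^\varepsilon P_{Y\mid X=x'}$ for $(P\times P)$-almost all $(x,x')$.

\begin{corollary}
Let $\varepsilon\geq0$.

(i) Let $\cX$ be finite with $p\coloneqq\min_xP(x)>0$, and put $b(t)\coloneqq t+(1-t)/p$. Then
\begin{align*}
\Lambda(X\to y)\leq\varepsilon&\implies\ell(X\to y)\leq\log b(e^{-\varepsilon}),\\
\ell(X\to y)\leq\varepsilon&\implies\Lambda(X\to y)\leq-\log b(e^{\varepsilon}),
\end{align*}
where the second line assumes $e^\varepsilon(1-p)<1$, that is, $b(e^\varepsilon)>0$.

(ii) On general alphabets, a mechanism is $\varepsilon$-LDP if and only if $\ell(X\to Y)+\Lambda(X\to Y)\leq\varepsilon$ almost surely. In that case, each summand is at most $\varepsilon$ almost surely.
\end{corollary}

\begin{IEEEproof}
(i) Take $t=e^{-\varepsilon}$ in the first line and $t=e^\varepsilon$ in the second. By hypothesis, the numbers $Q(x)-tP(x)$ are all non-negative or all non-positive. They sum to $1-t$, so each lies between $0$ and $1-t$. Therefore $Q(x)/P(x)$ lies between $t$ and $b(t)$.

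(ii) Let $g=e^i$. For $P$-almost all $x$, the function $g(x,\cdot)$ is the density of $P_{Y\mid X=x}$ with respect to $P_Y$. Comparing densities as in the proof of~\eqref{eq:threshold}, we see that $\varepsilon$-LDP means $g(x,y)\leq e^\varepsilon g(x',y)$ almost everywhere for $P\times P\times P_Y$. By Fubini's theorem, this is equivalent to
\[
\esssup_Pg(\cdot,y)\leq e^\varepsilon\essinf_Pg(\cdot,y)\quad P_Y\text{-a.s.}
\]
The two extrema are $e^{\ell(X\to y)}$ and $e^{-\Lambda(X\to y)}$. Both leakages are non-negative, because $g(\cdot,y)$ has mean one under $P$.
\end{IEEEproof}

\section{Discussion: Why One Coin Is Enough}
The constructions in~\cite{source} parallel those used for PML~\cite{pml,pmlgeneral}, where large alphabets are unavoidable. A variable with $k$ values can be guessed correctly with probability at least $1/k$ before any observation. An outcome can therefore raise the success probability by a factor of at most $k$. Error probabilities have no such positive floor, and by~\eqref{eq:coin}, two values already give the ratio of any event.

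The coin itself cannot be dropped from the randomized function model, as our last example shows.

\begin{example}
Let $P=(\frac34,\frac14)$ on $\{0,1\}$, and pass $X$ through a binary symmetric channel with crossover probability $\frac14$. The outcome $y=1$ gives $Q=(\frac12,\frac12)$, so $\Lambda(X\to1)=\log\frac32$. A deterministic function of $X$ is either constant, with leakage $0$, or injective, with leakage $\log\frac12$. In contrast, $h=\ind_{\{0\}}$ gives $E_{U_h}(P)=\frac38$ and $E_{U_h}(Q)=\frac14$, whose ratio is $\frac32$.
\end{example}

\section{Conclusions}
We proved the characterization of PMC, in both threat models and on general alphabets, by a single cycle of three inequalities. The proof also gives a concrete reading of a lower bound on the information density. Such a bound holds with parameter $\varepsilon$ exactly when the outcome cannot reduce the error probability of any randomized yes-or-no question about the secret by a factor greater than $e^\varepsilon$.

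\appendices
\section{Proof of Theorem~\ref{thm:equiv}}
\label{app:equiv}
The first claim is step (b) in the proof of Theorem~\ref{thm:main}. For the second, $R_c(P)$ and $R_c(Q)$ are both finite; let $r\in[0,\infty]$ be their ratio.

There is an event $\cA$ such that $r$ lies in the closed interval with endpoints $1$ and $P(\cA)/Q(\cA)$. Indeed, there are finitely many events. If $r\geq1$, choose one that maximizes $P(\cA)/Q(\cA)$ and apply~\eqref{eq:theorem}. If $r<1$, do the same with $P$ and $Q$ exchanged (Remark~\ref{rem:general}).

For $t\in[0,1]$, let $h_t=t+(1-t)\ind_\cA$. By~\eqref{eq:coin},
\[
\varphi(t)\coloneqq\exp\Lambda_{U_{h_t}}=\frac{t+(1-t)P(\cA)}{t+(1-t)Q(\cA)}.
\]
The map $\varphi:[0,1]\to[0,\infty]$ is continuous. This is so even if $Q(\cA)=0$, since then either $\varphi\equiv1$, or $\varphi(t)\to\infty=\varphi(0)$ as $t\to0$. As $\varphi(0)=P(\cA)/Q(\cA)$ and $\varphi(1)=1$, some $t$ satisfies $\varphi(t)=r$. For this $t$, we have $\Lambda_{U_{h_t}}=\Lambda_c$.\hfill\IEEEQED

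\end{document}
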